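\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}
\usepackage{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hhat}{\hat{h}}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Curves with a given number of rational points]{A simple construction of
curves over global fields with a given number of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G30; Secondary 14H25}
\keywords{Local-global principle, canonical height, fiber product}

\begin{abstract}
We give a simpler proof of Poonen's theorem that over any global field
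one can effectively construct an everywhere locally soluble curve
with any prescribed number of rational points.
The deepest result used is the Mordell--Weil theorem for $y^2=x^3-x$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Throughout, $k$ is a global field,
given as an extension of finite degree $d$ of $k_0=\Q$ or $k_0=\F_p(t)$.
Its completion at a place $v$ is written $k_v$.
A \defi{nice} curve is a smooth, projective, geometrically integral one.
Such a curve \defi{violates the local-global principle}
if it has a point over every $k_v$ but none over $k$.

Over $\Q$, violations have been known since the work of
Lind~\cite{Lind} and Reichardt~\cite{Reichardt}.
Poonen showed that they occur over every $k$,
as the case $n=0$ of the following result~\cite[Theorem~1.1]{Poonen}.

\begin{theorem}
\label{T:main}
One can compute, from a global field $k$ and an integer $n \ge 0$,
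a nice curve $X$ over $k$ that has exactly $n$ points over $k$
and at least one point over each completion $k_v$.
\end{theorem}

The aim of this note is a simpler proof.
We keep Poonen's plan, which is to find a curve $Z$
whose rational points can be listed and then to pass to a cover,
but we carry out both steps differently.
His construction of $Z$ uses modular curves, the decomposition of their
Jacobians, and the Dem'janenko--Manin theorem in characteristic~$0$,
and theorems of Samuel and Szpiro in characteristic~$p$.
We use the curve
\[
	y_i^2 = 1-i^4s^4 \qquad (i=1,\ldots,N),
\]
on which Dem'janenko's idea reduces to a short calculation
with the addition law, and in characteristic~$p$ we use a Fermat curve.
His cover is a tower of double covers, with separate arguments
for characteristic $0$, odd characteristic, and characteristic~$2$.
Ours is given by one equation, the same in all characteristics.

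\begin{remark}
As in~\cite{Poonen}, the theorem asserts that a single algorithm
handles all pairs $(k,n)$.
The field is specified by the minimal polynomial of a generator over $k_0$,
and the curve by homogeneous equations.
We take for granted the routine algorithms for global fields and curves,
such as those for class numbers, factorization, smooth models,
and Riemann--Roch spaces;
see \cite{Lenstra}, \cite[\S5]{BGGP}, and~\cite{Hess}.
\end{remark}

\section{Proof}\label{S:proof}

Let $h$ be the absolute logarithmic height on $\overline{\Q}$,
and let $E$ be the elliptic curve $y^2=x^3-x$.
We need two standard facts about $E$ over a number field $k$.
\begin{enumerate}
\item[(a)]
The group $E(k)$ is finitely generated, of rank less than $4d+2\#\Cl(k)$.
(By \cite[VIII.6.7 and X.1.4]{AEC}, it is finitely generated and
$E(k)/2E(k)$ embeds in $V^2$, where $V \subset k^\times/k^{\times 2}$
consists of the classes with even valuation at all primes not dividing $2$.
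The unit theorem gives $\dim_{\F_2} V \le 2d+\log_2 \#\Cl(k)$.)
\item[(b)]
There is a symmetric bilinear real-valued pairing on $E(k)$
whose quadratic form $\hhat(P)=\langle P,P\rangle$, the canonical height,
satisfies $|\hhat(P)-h(x(P))| \le 5$ for all $P \ne O$.
(See \cite[VIII.9.3]{AEC}, and \cite[Theorem~1.1]{Silverman}
for the constant, whose value is unimportant.
Our $\hhat$ is twice the one used there.)
\end{enumerate}

\begin{lemma}
\label{L:height}
Let $k$ be a number field, let $N>\rank E(k)$ be an integer,
and put $C=5+2\log(3N^3)$.
If $s,y_1,\ldots,y_N \in k$ satisfy
\begin{equation}
\label{E:Z}
	y_i^2 = 1-i^4s^4 \qquad (i=1,\ldots,N),
\end{equation}
then $h(s) \le NC$.
\end{lemma}

\begin{proof}
We may assume that $s \ne 0$.
The points $P_i=(-i^2s^2,\; isy_i)$ lie in $E(k)$, and
\begin{equation}
\label{E:lower}
	\hhat(P_i) \ge 2h(is)-5 \ge 2h(s)-C.
\end{equation}
We show that they are nearly orthogonal.
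For $i \ne j$, the addition law and~\eqref{E:Z} give
\begin{equation}
\label{E:addition}
	x(P_i \pm P_j)
	= \left( \frac{iy_i \mp jy_j}{(i^2-j^2)s} \right)^2 + (i^2+j^2)s^2
	= \left( \frac{jy_i \mp iy_j}{(i^2-j^2)s} \right)^2.
\end{equation}
At each place $v$, by~\eqref{E:Z},
both $|jy_i \mp iy_j|_v$ and $|(i^2-j^2)s|_v$
are at most $\epsilon_v \max(1,|s|_v)^2$,
where $\epsilon_v=3N^3$ for archimedean $v$ and $\epsilon_v=1$ otherwise.
(Here $|\cdot|_v$ extends a standard absolute value of $\Q$.)
So the last fraction in~\eqref{E:addition} has height
at most $2h(s)+\log(3N^3)$, and $\hhat(P_i \pm P_j) \le 4h(s)+C$.
Together with~\eqref{E:lower}, this gives
\[
	\pm 2\langle P_i,P_j \rangle
	= \hhat(P_i \pm P_j)-\hhat(P_i)-\hhat(P_j) \le 3C.
\]

Since $N>\rank E(k)$, there is a relation $\sum m_jP_j=O$
with integers $m_j$ not all zero.
Choose $i$ with $|m_i|$ maximal, and pair the relation with $P_i$ to obtain
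\[
	2h(s)-C \le \langle P_i,P_i \rangle
	\le \sum_{j \ne i} |\langle P_i,P_j \rangle| \le \tfrac32 (N-1)C.
\]
Hence $h(s) \le NC$.
\end{proof}

\begin{lemma}
\label{L:base}
From $k$ one can compute a nice curve $Z$ over $k$
with $0<\#Z(k)<\infty$, together with a list of its $k$-points.
\end{lemma}

\begin{proof}
For a number field $k$, take $N=4d+2\#\Cl(k)$.
The polynomials $1-i^4s^4$ are separable and pairwise coprime,
so the affine curve~\eqref{E:Z} is smooth (by the Jacobian criterion)
and geometrically integral (by Kummer theory).
It contains the point $(0,1,\ldots,1)$.
Let $Z$ be its smooth projective model.
By (a) and Lemma~\ref{L:height},
the finite morphism $s \colon Z \to \PP^1$ sends each $k$-point
to $\infty$ or to an element of $k$ of height at most $NC$.
These finitely many values can be enumerated,
and we find $Z(k)$ by inspecting the fibers above them.

In characteristic $p$, write $k=\F_q(B)$ for a nice curve $B$ over $\F_q$.
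Choose $m$ prime to $p$ such that $(m-1)(m-2)/2$ exceeds the genus of $B$.
The Fermat curve $F \colon x_0^m+x_1^m=x_2^m$ over $\F_q$
is nice, has genus $(m-1)(m-2)/2$, and contains $(0:1:1)$.
A $k$-point of $F$ is an $\F_q$-morphism $B \to F$.
It must be constant, because a nice curve cannot dominate one
of larger genus, even inseparably~\cite[IV.2.5.4]{Hartshorne}.
Thus $F(k)=F(\F_q)$, and we take $Z=F_k$.
\end{proof}

The next lemma is the zero-dimensional version of the theorem.

\begin{lemma}
\label{L:polynomial}
From $k$ and $n$ one can compute a monic separable $g \in k[x]$
of degree at least $2$ that has exactly $n$ roots in $k$
and a root in every $k_v$.
\end{lemma}

\begin{proof}
Write $\Phi_r$ for the $r$th cyclotomic polynomial.
In characteristic $0$, take a prime $\ell>d+1$
and a prime $a \equiv 1 \pmod{\ell^2}$,
such as a prime factor of $\Phi_{\ell^2}(\ell)$.
In characteristic $p$, take a prime $\ell>p^d$
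and an irreducible $a \in \F_p[t]$ of degree $\ell(\ell-1)$.
Put
\[
	g(x) = \Phi_\ell(x)\,(x^\ell-a) \prod_{i=1}^n (x-a^i).
\]
The size of $\ell$ prevents $k$ from containing
a primitive $\ell$th root of unity.
Also, $x^\ell-a$ is irreducible over $k_0$ by Eisenstein's criterion,
and $\ell>d$.
So the first two factors have no roots in $k$.
They are separable and coprime, so $g$ is separable,
with exactly $n$ roots in $k$.

If $v$ is archimedean or of residue characteristic $\ell$,
then $a$ is an $\ell$th power in $k_v$,
since $a>0$ and $a \in 1+\ell^2\Z_\ell=(1+\ell\Z_\ell)^\ell$.
For any other $v$, let $q_v$ be the size of the residue field.
If $q_v \equiv 1 \pmod \ell$,
then $\Phi_\ell$ has a root in $k_v$ by Hensel's lemma.
By the choice of $a$, this case includes all $v$ with $v(a)>0$.
If $q_v \not\equiv 1 \pmod \ell$,
then every unit of $k_v$ is an $\ell$th power, again by Hensel's lemma.
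So is $a$, because $v(a)$ is either $0$ or,
at a pole of $t$, equal to $\ell(\ell-1)v(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $Z$ and $g$ from Lemmas \ref{L:base} and~\ref{L:polynomial},
and fix $z_0 \in Z(k)$.
Choose an integer $e$ greater than twice the genus of $Z$
and not divisible by $\Char k$.
By Riemann--Roch, we can compute a function $u \colon Z \to \PP^1$
with a pole of order $e$ at $z_0$ and no other pole.
For $c \in k$, let $X_c \subset Z \times \PP^1$ be the fiber product
of $u$ and $c+1/g \colon \PP^1 \to \PP^1$:
\[
	X_c \colon \quad u(z) = c+\frac{1}{g(x)}.
\]

The map $u$ is separable, since its degree is $e$.
The map $1/g$ has only simple poles, so it is separable too,
and $\infty$ is not one of its branch values.
Hence for all but finitely many $c$,
the maps $u$ and $c+1/g$ have no common branch value.
Then at each point of $X_c$ one of the two projections is \'etale,
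so $X_c$ is smooth.

Assign to the points $z \in Z(k)-\{z_0\}$ distinct normalized
discrete valuations $w_z$ of $k$
at which the coefficients of $g$ are integral.
By weak approximation, infinitely many $c \in k$ satisfy
\[
	w_z(u(z)-c)=1 \qquad \text{for all $z \in Z(k)-\{z_0\}$}.
\]
Search through $k$ for such a $c$ with $X_c$ smooth,
and output $X=X_c$ in the Segre embedding.

The projection $x \colon X \to \PP^1$ is a base change of $u$,
so it is finite and flat.
Thus every connected component of $X_{\bar k}$ maps onto $\PP^1_{\bar k}$.
But the only point above a root $\alpha \in \bar k$ of $g$ is $(z_0,\alpha)$.
So the smooth projective curve $X$ is geometrically connected, and hence nice.

The points of $X$ above $z_0$ are the pairs $(z_0,\alpha)$ with $g(\alpha)=0$.
These supply exactly $n$ points over $k$, and a point over every $k_v$.
A point $(z,x) \in X(k)$ with $z \ne z_0$ would have $x \ne \infty$
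and $w_z(g(x))=-1$.
This is impossible: if $w_z(x) \ge 0$, then $w_z(g(x)) \ge 0$,
and otherwise $w_z(g(x))=(\deg g)\,w_z(x) \le -2$.
Therefore $\#X(k)=n$.
\end{proof}

\section{Other constructions}\label{S:other}

\subsection{The Dem'janenko--Manin method}

The statement of Lemma~\ref{L:base} is \cite[Lemma~2.1]{Poonen}.
The principle behind Lemma~\ref{L:height},
that heights are bounded on a curve having more independent maps to $E$
than the rank of $E(k)$,
is due to Dem'janenko~\cite{Demjanenko} and Manin~\cite{Manin}.
Poonen, following a suggestion of D\`ebes,
applied it to the degeneracy maps $X_1(11^r) \to X_1(11)$.
General explicit versions can be found in~\cite{VV}.
For the curve~\eqref{E:Z} no general version is needed,
since the matrix $(\langle P_i,P_j \rangle)$
differs from $2h(s)$ times the identity by a bounded amount.
Nor is a separate proof of independence needed.

Formula~\eqref{E:addition} is a form of Euler's addition theorem
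for the lemniscatic integral.
A comparison of the canonical heights of two points with proportional
$x$-coordinates, on a curve of $j$-invariant $1728$,
also appears in Buonerba's construction of Belyi maps~\cite[\S1.5]{Buonerba}.

\subsection{Elliptic curves of rank zero}

Mazur and Rubin~\cite{MR} proved that every number field carries
an elliptic curve with trivial $2$-Selmer group.
A search for such a curve gives another proof of Lemma~\ref{L:base}
in characteristic $0$, but its termination rests on their analysis
of Selmer groups of twists by means of global duality
and the Chebotarev density theorem.
Our argument needs only an upper bound, however poor,
for the rank of one fixed curve.

Over $\Q$, more precise results are known.
Santicola~\cite{Santicola} uses twists of rank $0$ to realize
any finite subset of $\PP^r(\Q)$, for $r \ge 2$,
as the set of rational points of a smooth curve.
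Buonerba~\cite[\S9]{Buonerba} obtains any prescribed number of rational points
on an \'etale cover of a fixed curve of genus~$4$.

\subsection{The case $n=0$}

Violations of the local-global principle over every global field
can also be obtained from Ch\^atelet surfaces,
by an argument of Colliot-Th\'el\`ene sketched in \cite[\S3.1]{Poonen},
or from Atkin--Lehner twists of modular curves, as shown by Clark~\cite{Clark}.
Clark also points out the device used in the second half
of Lemma~\ref{L:base}, that of arranging for all $k$-points
of a constant curve to be constant~\cite[\S2.3]{Clark}.
Over number fields, Wu~\cite{Wu} gives violations of genus~$1$.

\begin{remark}
The idea of obtaining all the local points from a finite subscheme
is taken from~\cite{Poonen}, where four quadratic points play this role.
Polynomials of the shape $\Phi_\ell(x)(x^\ell-a)$ are well known over $\Q$:
the case $\ell=3$, $a=19$ is an example of Berend and Bilu~\cite{BB},
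and generalizations appear in \cite{Brandl} and~\cite{Sonn}.
\end{remark}

\end{document}
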